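\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\ann}{\mathrm{ann}}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of path delocalization]{A short proof of path delocalization for the disordered pinning model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexander and Zygouras proved that, below the quenched critical point, the last contact of the disordered pinning model is tight in probability. Their argument relies, through a theorem of Mourrat, on the quenched large deviation principle for words. We give a short proof from first principles, which includes a proof of Mourrat's summability theorem. We also give a short proof of their second result, on logarithmically many contacts along a subsequence, and remove its low temperature hypothesis.
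\end{abstract}

\maketitle

\section{Introduction}

A polymer interacting with a line of random charges is called delocalized when its free energy vanishes. This definition says little about the paths. Alexander and Zygouras \cite{AZ} showed that, strictly below the critical point, the polymer in fact leaves the line for good after a bounded number of steps, in probability with respect to the charges. The purpose of this paper is to prove their theorem by elementary means.

We start with the model. Let $\tau=(\tau_i)_{i\ge0}$ be a renewal process with law $P$, with $\tau_0=0$ and
\[
K(n):=P(\tau_1=n)=\frac{\phi(n)}{n^{1+\alpha}},\qquad \sum_{n\ge1}K(n)=1,
\]
where $\alpha\ge0$ and $\phi$ is slowly varying. Put $K^+(x)=P(\tau_1>x)$. We allow $K$ to vanish at finitely many points, and fix $r\ge1$ such that $K(n)>0$ for all $n\ge r$. The charges $(\omega_i)_{i\in\mathbb Z}$ are i.i.d.\ with law $\PP$, and $M(t):=\EE e^{t\omega_1}$ is finite for all real $t$. We assume $\EE\omega_1=0$, since the mean can be absorbed in the parameter $h$ below. We write $(\theta_y\omega)_i=\omega_{y+i}$.

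For $\beta\ge0$, $h\in\mathbb R$ and a set $B$ of trajectories, define
\[
Z^{\beta,h}_{n,\omega}(B)=E\Bigl[\exp\Bigl(\sum_{i\in\tau\cap[1,n]}(\beta\omega_i+h)\Bigr);B\Bigr],
\qquad
P^{\beta,h}_{n,\omega}(B)=\frac{Z^{\beta,h}_{n,\omega}(B)}{Z^{\beta,h}_{n,\omega}},
\]
where $Z^{\beta,h}_{n,\omega}$ is the total mass. In \cite{AZ} the charge at $0$ is counted as well, which gives the same measure $P^{\beta,h}_{n,\omega}$. The quenched free energy
\begin{equation}\label{free}
f_q(\beta,h)=\lim_{n\to\infty}\frac1n\log Z^{\beta,h}_{n,\omega}=\lim_{n\to\infty}\frac1n\EE\log Z^{\beta,h}_{n,\omega}
\end{equation}
exists $\PP$-a.s.\ and in $L^1$; see \cite[Chapter 4]{G}. The quenched and annealed critical points are
\[
h_c(\beta)=\sup\{h: f_q(\beta,h)=0\},\qquad h_c^{\ann}(\beta)=-\log M(\beta)\le h_c(\beta).
\]
For nondegenerate charges and $\alpha>1/2$, they differ at every $\beta>0$ \cite{DGLT,CdH}.

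For $h<h_c(\beta)$, Giacomin and Toninelli \cite{GT} proved that the number of contacts is $O(\log n)$ under the averaged measure, assuming a deviation inequality for the charges. Mourrat \cite{M} obtained an almost sure version, and showed that the constrained partition functions are a.s.\ summable. He deduced this from the variational formula of Cheliotis and den Hollander \cite{CdH}, which rests on the quenched large deviation principle of Birkner, Greven and den Hollander \cite{BGdH}. Building on \cite{M}, Alexander and Zygouras proved the following for $\tau_{\last}=\max(\tau\cap[0,n])$.

\begin{theorem}[{\cite[Theorem 1.1]{AZ}}]\label{main}
Let $\alpha>0$. For all $\beta\ge0$, $h<h_c(\beta)$ and $\varepsilon>0$,
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\PP\bigl(P^{\beta,h}_{n,\omega}(\tau_{\last}>N)>\varepsilon\bigr)=0.
\]
\end{theorem}

The only earlier proof known to us is the one just described. Ours is simpler in two ways. First, we prove Mourrat's summability theorem directly, from a variance bound and Jensen's inequality, so that \cite{BGdH,CdH,M} are not needed. Second, we pass from summability to Theorem~\ref{main} by cutting each path at its longest gap. This replaces the four classes of paths treated in \cite{AZ}, and needs no preliminary bound on the number of contacts. Besides \eqref{free}, we use only the Efron--Stein inequality and standard facts on regular variation.

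Several ideas are borrowed. Sorting paths by their number of contacts and then shifting $h$ is done in \cite{GT,M}. The observation that $k$ contacts produce fluctuations of order $\sqrt k$ is from \cite{GT}. The weights in Lemma~\ref{mean} are a randomized form of the first time a partition function reaches a given level, a stopping time used to detect localization by Caravenna, Giacomin and Gubinelli \cite{CGG}. Removing the longest gap at a polynomial cost is classical for heavy-tailed renewals; see \cite[Appendix A]{G}. Tying down the right end of the polymer and reversing time is from \cite{AZ}.

The second result of \cite{AZ} shows that Theorem~\ref{main} has no almost sure analog at low temperature. It too has a short proof, which works at every temperature.

\begin{theorem}\label{log}
Let $\alpha\ge0$, $\beta\ge0$ and $h>h_c^{\ann}(\beta)$. There exists $\nu>0$ such that
\[
\limsup_{n\to\infty}P^{\beta,h}_{n,\omega}\bigl(|\tau\cap[0,n]|>\nu\log n\bigr)=1,\qquad\PP\text{-a.s.}
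\]
\end{theorem}

In \cite[Theorem 1.2]{AZ} this is proved for unbounded charges, $\beta>\beta_0(\varepsilon)$ and $h>-(1+\varepsilon\alpha)\log M(\beta/(1+\varepsilon\alpha))$. By Jensen's inequality that threshold is at least $h_c^{\ann}(\beta)$, so Theorem~\ref{log} contains their result. It also answers the question about small $\beta$ raised at the end of \cite{AZ}. The strategy of aiming at a rich segment is theirs, and appears for copolymers in \cite[Section 4]{GT}.

Theorem~\ref{main} is proved in Section~\ref{s2} and Theorem~\ref{log} in Section~\ref{s3}.

\section{Proof of Theorem \ref{main}}\label{s2}

We fix $\beta$ and drop it from the notation. The letter $C$ denotes a deterministic constant that may change from line to line. It may depend on the model and on fixed auxiliary parameters, but not on $k$, $n$ or $N$. For $x<y$ and $k\ge1$, let
\[
q_k^h(x,y)=\sum_{x=t_0<t_1<\dots<t_k=y}\ \prod_{i=1}^kK(t_i-t_{i-1})e^{\beta\omega_{t_i}+h},
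\qquad G^h(x,y)=\sum_{k\ge1}q^h_k(x,y),
\]
and let $G^h(x,x)=1$. Thus $G^h(0,n)$ is the partition function constrained to $n\in\tau$. Our first goal is the following result of Mourrat \cite[Theorem 2.1]{M}.

\begin{proposition}\label{sum}
If $\alpha>0$ and $h<h_c(\beta)$, then $\cZ^h:=\sum_{y\ge0}G^h(0,y)<\infty$, $\PP$-a.s.
\end{proposition}

Here is the idea. Paths that travel farther than $A^k$ in $k$ steps, with $A$ large, are negligible even on average. If the other paths had exponentially large total weight, we would like to concatenate them and obtain a positive free energy. The obstacle is that the Gibbs distribution of the endpoint $y$ depends on the charges to the right of $y$. We therefore replace it by a distribution that does not look ahead. This fails with probability $O(1/k)$, and a failure costs only $O(k)$.

Fix $g>h$ with $f_q(\beta,g)=0$. Put $\lambda=M(\beta)e^h$ and $\gamma=\min(\alpha/2,1)$, so that $E\tau_1^\gamma<\infty$. Fix an integer $A>r$ with $A^\gamma>\lambda$, and define
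\[
S_k=\sum_{j=1}^k\sum_{y=1}^{A^k}q_j^g(0,y).
\]
The variables $S_k$ are positive and nondecreasing in $k$.

\begin{lemma}\label{var}
We have $\Var(\log S_k)\le Ck$.
\end{lemma}

\begin{proof}
We use the Efron--Stein inequality in the following form \cite[Theorem 3.1]{BLM}. If $F$ and $F_i$ are square integrable functions of finitely many independent variables, and $F_i$ does not depend on the $i$th variable, then $\Var F\le\sum_i\EE(F-F_i)^2$.

For $1\le i\le A^k$, let $\mu_i$ be the fraction of $S_k$ contributed by paths through $i$. Each path has at most $k$ steps, so $\sum_i\mu_i\le k$. Let $S_k^{(i)}$ and $m_i$ be the values of $S_k$ and $\mu_i$ when $\omega_i$ is replaced by $0$. Then $S_k/S_k^{(i)}=1-m_i+m_ie^{\beta\omega_i}$. The logarithm of this ratio is at least $m_i\beta\omega_i$, by concavity, and at most $m_ie^{\beta\omega_i}$. Since $m_i\le1$ is independent of $\omega_i$,
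\[
\Var(\log S_k)\le\sum_i\EE\bigl[m_i^2e^{2\beta|\omega_i|}\bigr]\le C\sum_i\EE m_i.
\]
Finally, $\mu_i\ge m_i$ when $\omega_i\ge0$. Hence $\PP(\omega_1\ge0)\sum_i\EE m_i\le k$, and $\PP(\omega_1\ge0)>0$.
\end{proof}

\begin{lemma}\label{mean}
We have $\limsup_{k\to\infty}k^{-1}\EE\log S_k\le0$.
\end{lemma}

\begin{proof}
Suppose that, for some $\varepsilon>0$, we have $\EE\log S_k\ge2\varepsilon k$ for infinitely many $k$. Take such a $k$, and put
\[
L=A^k,\qquad s_y=\sum_{j=1}^kq^g_j(0,y),\qquad\psi(u)=\min(1,e^{-\varepsilon k}u).
\]
Define a random probability vector $(p_1,\dots,p_{L+1})$ by
\[
p_y=\psi(s_1+\dots+s_y)-\psi(s_1+\dots+s_{y-1})\quad(y\le L),\qquad p_{L+1}=1-\psi(S_k).
\]
The key property is that $p_y$ depends only on the charges in $[1,\min(y,L)]$. Moreover, $s_y\ge p_ye^{c_y}$ for all $y\le L+1$, where
\[
c_y=\varepsilon k\quad(y\le L),\qquad c_{L+1}=\log K(L+1)+\beta\omega_{L+1}+g.
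\]
For $y=L+1$ this follows by keeping only the term $j=1$ in $s_y$. By Lemma~\ref{var} and Chebyshev's inequality,
\[
\rho:=\EE p_{L+1}\le\PP(S_k<e^{\varepsilon k})\le C/k.
\]
Since $\log K(L+1)\ge-Ck$, and $\omega_{L+1}$ is centered and independent of $p_{L+1}$,
\begin{equation}\label{gain}
\EE\sum_{y=1}^{L+1}p_yc_y=(1-\rho)\varepsilon k+\rho\bigl(\log K(L+1)+g\bigr)\ge\varepsilon k-C.
\end{equation}

Let $n>L$. Decomposing according to the value of $\tau_j$ gives $Z^g_{n,\omega}\ge\sum_{y=1}^{L+1}q_j^g(0,y)Z^g_{n-y,\theta_y\omega}$ for each $j$. Summing over $j\le k$ and applying Jensen's inequality, we get
\[
\log\bigl(kZ^g_{n,\omega}\bigr)\ge\log\sum_{y=1}^{L+1}p_ye^{c_y}Z^g_{n-y,\theta_y\omega}\ge\sum_{y=1}^{L+1}p_y\bigl(c_y+\log Z^g_{n-y,\theta_y\omega}\bigr).
\]
Now $p_y$ is independent of $Z^g_{n-y,\theta_y\omega}$, which involves only charges to the right of $y$. So by \eqref{gain}, the numbers $a_n=\EE\log Z^g_{n,\omega}$ satisfy
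\[
a_n\ge\varepsilon k-C-\log k+\min_{1\le y\le L+1}a_{n-y},\qquad n>L.
\]
Fix $k$ so large that $\varepsilon k-C-\log k\ge1$. By induction on $n$, the sequence $a_n-n/(L+1)$ is bounded below. Then \eqref{free} gives $f_q(\beta,g)\ge1/(L+1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sum}]
Let $0<2\varepsilon<g-h$. By the two lemmas and Chebyshev's inequality, $\PP(S_k>e^{\varepsilon k})\le C/k$ for large $k$. The Borel--Cantelli lemma along the powers of $2$, together with the monotonicity of $S_k$, shows that a.s.\ $S_k\le e^{2\varepsilon k}$ for all large $k$. Since $q_k^h=e^{-(g-h)k}q_k^g$,
\[
\cZ^h\le1+\sum_{k\ge1}e^{-(g-h)k}S_k+\sum_{k\ge1}\sum_{y>A^k}q_k^h(0,y).
\]
The first series converges a.s. So does the second, because $E\tau_k^\gamma\le kE\tau_1^\gamma$ and hence its expectation is
\[
\sum_{k\ge1}\lambda^kP(\tau_k>A^k)\le E[\tau_1^\gamma]\sum_{k\ge1}k(\lambda A^{-\gamma})^k<\infty.\qedhere
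\]
\end{proof}

We turn to the paths. Since $\alpha>0$, Karamata's theorem gives $K^+(n)\sim nK(n)/\alpha$. Combined with Potter's bound (see \cite[Section 1.5]{BGT} for both), this yields, for all integers $l,n\ge1$ and $m\ge0$,
\begin{equation}\label{rv}
\begin{gathered}
K(l)\le CK^+(l-1)/l,\qquad K^+(m)\le C(m+r)K(m+r),\\
K^+(l-1)\le C\max\{1,(n/l)^{\alpha+1}\}K^+(n).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $h'\in(h,h_c(\beta))$, and write $G=G^{h'}$, $\cZ=\cZ^{h'}$ and $T_N=\sum_{y>N}G(0,y)$. By Proposition~\ref{sum}, a.s.\ $\cZ<\infty$ and $T_N\to0$. Since $(k+1)^{\alpha+2}\le Ce^{(h'-h)k}$, it follows from \eqref{rv} that whenever $l\ge n/(k+1)$,
\begin{equation}\label{gap}
K^+(l-1)\le Ce^{(h'-h)k}K^+(n),\qquad K(l)\le Ce^{(h'-h)k}\frac{K^+(n)}{n}.
\end{equation}

The contact set $\tau\cap[0,n]=\{0=t_0<\dots<t_k\}$ contributes
\[
K^+(n-t_k)\prod_{i=1}^kK(t_i-t_{i-1})e^{\beta\omega_{t_i}+h}
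\]
to $Z^h_{n,\omega}$. Put $t_{k+1}=n+1$. The longest of the $k+1$ gaps $t_i-t_{i-1}$ has length at least $n/(k+1)$; break ties arbitrarily. Apply \eqref{gap} to the factor belonging to this gap. The cost $e^{(h'-h)k}$ simply changes $h$ into $h'$ at the $k$ contacts.

The contact sets with $t_k>N$ whose longest gap is the final one therefore contribute at most $CK^+(n)T_N$. Those whose longest gap joins two contacts $x<y$ contribute at most
\[
C\frac{K^+(n)}n\sum_{0\le x<y\le z\le n}G(0,x)\,e^{\beta\omega_y+h'}G(y,z)K^+(n-z),
\]
where $z$ stands for $t_k$. The case $k=0$ shows that $Z^h_{n,\omega}\ge K^+(n)$. Hence
\begin{equation}\label{key}
P^{\beta,h}_{n,\omega}(\tau_{\last}>N)\le CT_N+C\cZ R_n,
\end{equation}
where
\[
R_n=\frac1n\sum_{1\le y\le z\le n}e^{\beta\omega_y+h'}G(y,z)K^+(n-z).
\]

It remains to show that $R_n\to0$ in probability. By \eqref{rv}, $K^+(n-z)\le C(n+r-y)K(n+r-z)$ for $y\le z\le n$. Let $\widetilde G$ be $G$ computed with the reflected charges $\widetilde\omega_i=\omega_{n+r-i}$. Reading paths backwards from $n+r$ gives
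\[
\sum_{z=y}^ne^{\beta\omega_y+h'}G(y,z)K(n+r-z)\le\widetilde G(0,n+r-y).
\]
Consequently
\[
R_n\le C\sum_{m=1}^{n+r}\frac mn\,\widetilde G(0,m)\overset{\mathrm{law}}{=}C\sum_{m=1}^{n+r}\frac mn\,G(0,m).
\]
The last sum tends to $0$ a.s.\ by dominated convergence, since $\cZ<\infty$. So $\cZ R_n\to0$ in probability, and \eqref{key} yields
\[
\limsup_{n\to\infty}\PP\bigl(P^{\beta,h}_{n,\omega}(\tau_{\last}>N)>\varepsilon\bigr)\le\PP(CT_N>\varepsilon/2).
\]
The right-hand side tends to $0$ as $N\to\infty$.
\end{proof}

The same cut gives the counterpart \cite[Theorem 2.6]{AZ} for the constrained measure $P^{\beta,h,c}_{n,\omega}=P^{\beta,h}_{n,\omega}(\,\cdot\mid n\in\tau)$.

\begin{theorem}\label{con}
Under the hypotheses of Theorem~\ref{main},
\[
\lim_{N\to\infty}\sup_{n\ge r}\PP\Bigl(P^{\beta,h,c}_{n,\omega}\bigl(\tau\cap(N,n-N)\ne\emptyset\bigr)>\varepsilon\Bigr)=0.
\]
\end{theorem}

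\begin{proof}
Keep the notation above, and let a hat indicate the charges $\widehat\omega_i=\omega_{n-i}$. Then $e^{\beta\omega_y+h'}G(y,n)=e^{\beta\omega_n+h'}\widehat G(0,n-y)$. If there is a contact in $(N,n-N)$, the longest gap $(x,y)$ satisfies $x>N$ or $n-y>N$. Apply \eqref{gap} to this gap, use $K^+(n)/n\le CK(n)$, and divide by $G^h(0,n)\ge K(n)e^{\beta\omega_n+h}$. The constrained probability is then at most $C(T_N\widehat\cZ+\cZ\widehat T_N)$. This tends to $0$ in probability uniformly in $n$, because $(\widehat\cZ,\widehat T_N)$ has the law of $(\cZ,T_N)$.
\end{proof}

\section{Proof of Theorem \ref{log}}\label{s3}

As in \cite{AZ}, we let the polymer jump to a rich segment of logarithmic length, and take $n$ to be its right end. There are two changes. The segment is built from blocks of a fixed length rather than from single sites, which removes the need for large $\beta$. Also, paths with few contacts are bounded for all $n\in[L,2L]$ at once, so a first moment suffices.

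\begin{proof}[Proof of Theorem \ref{log}]
Write $G=G^h$, and note that now $\lambda=M(\beta)e^h>1$. Choose $b>0$ with $\lambda Ee^{-b\tau_1}\ge1$. Then
\[
\sum_{d\ge1}e^{-bd}\,\EE G(0,d)=\sum_{k\ge1}(\lambda Ee^{-b\tau_1})^k=\infty,
\]
so we can fix $d\ge1$ and $\delta>0$ with $\EE G(0,d)=e^{4\delta}$. The variables $X_i=G((i-1)d,id)$ are positive and i.i.d., and $G(0,jd)\ge X_1\cdots X_j$.

Tilt the law of each $X_i$ by the density $e^{-4\delta}X_i$. The tilted mean $a=e^{-4\delta}\EE[X_1\log X_1]$ of $\log X_i$ is finite, and $a\ge4\delta$ by Jensen's inequality. For large $j$, the event $|\log(X_1\cdots X_j)-aj|\le\delta j$ has tilted probability at least $1/2$. Undoing the tilt gives
\begin{equation}\label{rich}
\PP\bigl(G(0,jd)\ge e^{(a-\delta)j}\bigr)\ge\tfrac12e^{4\delta j}e^{-(a+\delta)j}=\tfrac12e^{-(a-3\delta)j}.
\end{equation}

Put $L=L_j=\lceil e^{(a-2\delta)j}\rceil$ and $\kappa=\delta/(a-2\delta)$. Call an interval $[x,x+jd]$ \emph{rich} if $\omega_x\ge0$ and $G(x,x+jd)\ge e^{(a-\delta)j}$. Place $\lfloor L/(jd+1)\rfloor$ disjoint intervals of this form in $[L,2L]$. They are rich independently, and by \eqref{rich} the expected number of rich ones is at least $e^{\delta j}/(Cj)$. So, with probability tending to $1$ as $j\to\infty$, one of them is rich. We have $K(x)=L^{-1-\alpha+o(1)}$ uniformly in $x\in[L,2L]$, and $e^{(a-\delta)j}=L^{1+\kappa+o(1)}$. Hence, for large $j$, the right end $n$ of a rich interval satisfies
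\begin{equation}\label{lower}
Z^h_{n,\omega}\ge K(x)e^{\beta\omega_x+h}G(x,n)\ge L^{-\alpha+3\kappa/4}.
\end{equation}

Now let $\nu=\kappa/(4\log\lambda)$ and $k=\lfloor\nu\log(2L)\rfloor$. If $n\in[L,2L]$ and $|\tau\cap[0,n]|\le\nu\log n$, then $\tau$ has fewer than $k$ points in $[1,n]$, and in particular $\tau_k>L$. So for every such $n$,
\[
Z^h_{n,\omega}\bigl(|\tau\cap[0,n]|\le\nu\log n\bigr)\le Y:=\sum_{i=0}^{k-1}E\Bigl[\exp\Bigl(\sum_{u=1}^i(\beta\omega_{\tau_u}+h)\Bigr);\tau_k>L\Bigr].
\]
The variable $Y$ does not depend on $n$, and
\[
\EE Y\le k\lambda^kP(\tau_k>L)\le k^2\lambda^kK^+(L/k)\le L^{-\alpha+\kappa/4+o(1)}.
\]
By Markov's inequality, $Y\le L^{-\alpha+\kappa/2}$ with probability tending to $1$. Together with \eqref{lower}, this shows that, with probability tending to $1$ as $j\to\infty$, some $n\in[L_j,2L_j]$ satisfies
\[
P^{\beta,h}_{n,\omega}\bigl(|\tau\cap[0,n]|\le\nu\log n\bigr)\le L_j^{-\kappa/4}.
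\]
By Fatou's lemma, this a.s.\ happens for infinitely many $j$, which proves the theorem.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AZ} K. S. Alexander and N. Zygouras, Path properties of the disordered pinning model in the delocalized regime, \emph{Ann. Appl. Probab.} \textbf{24} (2014), 599--615. arXiv:1210.1862.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BGdH} M. Birkner, A. Greven and F. den Hollander, Quenched large deviation principle for words in a letter sequence, \emph{Probab. Theory Related Fields} \textbf{148} (2010), 403--456.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}, Oxford University Press, 2013.

\bibitem{CGG} F. Caravenna, G. Giacomin and M. Gubinelli, A numerical approach to copolymers at selective interfaces, \emph{J. Stat. Phys.} \textbf{122} (2006), 799--832. arXiv:math-ph/0509065.

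\bibitem{CdH} D. Cheliotis and F. den Hollander, Variational characterization of the critical curve for pinning of random polymers, \emph{Ann. Probab.} \textbf{41} (2013), 1767--1805.

\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin and F. L. Toninelli, Fractional moment bounds and disorder relevance for pinning models, \emph{Comm. Math. Phys.} \textbf{287} (2009), 867--887. arXiv:0712.2515.

\bibitem{G} G. Giacomin, \emph{Random Polymer Models}, Imperial College Press, 2007.

\bibitem{GT} G. Giacomin and F. L. Toninelli, Estimates on path delocalization for copolymers at selective interfaces, \emph{Probab. Theory Related Fields} \textbf{133} (2005), 464--482. arXiv:math/0502304.

\bibitem{M} J.-C. Mourrat, On the delocalized phase of the random pinning model, in \emph{S\'eminaire de Probabilit\'es XLIV}, Lecture Notes in Math. \textbf{2046}, Springer, 2012, 401--407. arXiv:1010.4671.

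\end{thebibliography}

\end{document}
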